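# A short proof of the uniform energy bound for two-dimensional incompressible Hookean elastodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai proved that small solutions of two-dimensional incompressible Hookean elastodynamics have uniformly bounded highest-order generalized energy $\mathcal E_\kappa$ for $\kappa\ge7$. We write the system as one complex quadratic wave equation and solve it globally by Picard iteration, using a single elementary bilinear estimate. The proof is self-contained, includes existence and uniqueness, and works for all $\kappa\ge4$.

## 1. Introduction

### The theorem

Let $X(t,x)=x+Y(t,x)$, $x\in\mathbb R^2$, be the flow map in Lagrangian coordinates, and let $\Box=\partial_t^2-\Delta$. The Cauchy problem for incompressible Hookean elastodynamics is
$$
(\nabla X)^\top\Box X=-\nabla p,\qquad \det\nabla X=1,\qquad (Y,\partial_tY)|_{t=0}=(Y_0,v_0).\tag{1}
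$$
The data are *compatible* if the constraint and its time derivative hold at $t=0$:
$$
\det(I+\nabla Y_0)=1,\qquad \operatorname{tr}\big((I+\nabla Y_0)^{-1}\nabla v_0\big)=0.
$$
Both conditions are necessary for a $C^2$ solution to exist. The second is left implicit in [3].

Write $r=|x|$, $\partial=(\partial_t,\nabla)$, $\Omega=x_1\partial_2-x_2\partial_1$ and $S=t\partial_t+r\partial_r$. The symbol $\Gamma^\alpha$ denotes any product of $|\alpha|$ fields from $\{\partial_t,\partial_1,\partial_2,\Omega,S\}$. Similarly, $\Lambda^\alpha$ denotes a product of fields from $\{\partial_1,\partial_2,\Omega,r\partial_r\}$. With $\|\cdot\|$ the norm of $L^2(\mathbb R^2)$, put
$$
\|h\|_m=\sum_{|\alpha|\le m}\|\Gamma^\alpha h(t)\|,\qquad
\mathcal E_\kappa(t)=\sum_{|\alpha|\le\kappa-1}\|\partial\Gamma^\alpha Y(t)\|^2 .
$$
In [3], constant matrices are added to $\Omega$ and $S$, which gives an equivalent energy. As in [3], the space $H^\kappa_\Lambda$ consists of the pairs with $\Lambda^\alpha Y_0\in H^1$ and $\Lambda^\alpha v_0\in L^2$ for $|\alpha|\le\kappa-1$. The size of the data is
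$$
\delta(Y_0,v_0)=\sum_{|\alpha|\le\kappa-1}\big(\|\nabla\Lambda^\alpha Y_0\|+\|\Lambda^\alpha v_0\|\big).
$$

We call $Y$ *classical* if it is $C^2$ and $\partial Y,\partial^2Y$ are bounded in $L^2\cap L^\infty$ on bounded time intervals. By Sobolev embedding, this class contains the solution class of [3].

**Theorem.** *Let $\kappa\ge4$. There are $\epsilon_0,C_0>0$, depending only on $\kappa$, with the following property. If $(Y_0,v_0)\in H^\kappa_\Lambda$ is compatible and $\delta(Y_0,v_0)\le\epsilon\le\epsilon_0$, then (1) has a unique global classical solution $Y$. It satisfies $\Gamma^\alpha Y,\partial\Gamma^\alpha Y\in C([0,\infty);L^2)$ for $|\alpha|\le\kappa-1$, and*
$$
\mathcal E_\kappa^{1/2}(t)\le C_0\epsilon\qquad\text{for all }t\ge0 .
$$

### Previous results

Lei, Sideris and Zhou [11] proved almost global existence. Lei [10] discovered the strong null structure of (1) and proved global existence, with a top-order bound that grows slowly in time. Other proofs of global existence are due to Wang [13] and, through the vanishing viscosity limit, to Cai, Lei, Lin and Masmoudi [5] and Cai [4].

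Zhang and Zhou [14] obtained global solutions in a critical Besov space by a fixed point argument. Their proof rests on the wave map estimates of Candy and Herr [6] in $U^2$ spaces, and it does not address $\mathcal E_\kappa$. Uniform top-order bounds for local quasilinear wave equations in two dimensions are proved in [7, 12].

For $\kappa\ge7$ the theorem is due to Cai [3], whose proof is the only one I know. In its arXiv version, that proof starts from five lemmas based on [9, 10, 11] and then uses:

- two auxiliary weighted energies;
- two rounds of pressure estimates, for $\nabla p$ and $\nabla^2p$, with cutoffs near the light cone;
- a Helmholtz decomposition of both factors of the top-order null form;
- weighted and pointwise decay estimates for Riesz transforms of the solution.

It gives an a priori inequality, which must be combined with local existence and a continuity argument.

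### What is new

The proof below needs none of the listed steps and no local theory. It also lowers the threshold to $\kappa=4$, the least integer with $H^\kappa(\mathbb R^2)\subset C^2$. There are three simplifications.

1. The momentum equation and the constraint are the real and imaginary parts of one quadratic equation, (4), which contains no pressure.
2. An exact identity, (14), gains a full power of $t$ in the nonlocal null form. It holds on the whole plane, so the nonlocal operator is only ever estimated on unweighted $L^2$.
3. The ghost weight is separated from the energy estimate. It is used only in a linear inequality damped by $(1+t)^{-1/2}$, which applies directly to the whole unknown. The uniform bound then follows from the ordinary energy inequality.

The tools we retain are Klainerman's vector fields [8], a form of the Klainerman–Sideris inequality [9], and Alinhac's ghost weight [2]. We prove what we use of each. Saving a derivative through the Jacobian structure is Lei's idea [10]. Our last step is the classical normal form for $\partial_\mu f\,\partial^\mu g$, and it corresponds to taking the curl in [3, 10]. Complex Lagrangian coordinates are classical for ideal fluids [1].

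## 2. Reduction to one equation

Repeated indices are summed, with $\partial^0=\partial_0=\partial_t$ and $\partial^j=-\partial_j$. Let
$$
\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g=\operatorname{curl}(f\nabla g),\qquad D=\partial_2+i\partial_1 .
$$
The operator $D$ is injective on $L^2$. The operator $D^{-1}\operatorname{curl}$ is the Fourier multiplier $\hat a\mapsto(\xi_1\hat a_2-\xi_2\hat a_1)/(\xi_2+i\xi_1)$, which has norm one on $L^2$. For complex-valued $f,g$ define
$$
B(f,g)=D^{-1}\operatorname{curl}(f\nabla g),\qquad Q(f,g)=B(\partial_\mu f,\partial^\mu g),
$$
$$
F(f,g)=B(\Box f,g)+Q(f,g).
$$
Then $DB(f,g)=\{f,g\}$ and
$$
\|B(f,g)\|\le\|f\nabla g\|,\qquad \|Q(f,g)\|\le\|\partial_\mu f\,\partial^\mu\nabla g\|.\tag{2}
$$
Since $f\nabla g+g\nabla f$ is a gradient, we have
$$
B(f,g)=-B(g,f),\qquad Q(f,g)=-Q(g,f)\tag{3}
$$
whenever both sides are defined.

**Lemma 1.** *A classical $Y$ with compatible data solves (1) for some $p$ if and only if $u=Y^1+iY^2$ solves*
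$$
\Box u=F(u,\bar u).\tag{4}
$$

*Proof.* Let $z=x_1+ix_2$ and $Z=X^1+iX^2=z+u$. Expanding the bracket gives
$$
\{\bar Z,\partial^\mu Z\}=\{X^j,\partial^\mu X^j\}+i\,\partial^\mu\det\nabla X .
$$
Apply $\partial_\mu$, and use $\{\bar z,\cdot\}=D$ and $\{\partial_\mu X^j,\partial^\mu X^j\}=0$. The result is
$$
D\big(\Box u-F(u,\bar u)\big)=-\operatorname{curl}\big((\nabla X)^\top\Box X\big)+i\,\Box\det\nabla X .
$$
For $C^2$ maps this holds in distributions, by mollification.

If (1) holds, the right side vanishes, and (4) follows because $D$ is injective. Conversely, suppose (4) holds. The real part shows that $(\nabla X)^\top\Box X$ is a gradient. The imaginary part shows that $\det\nabla X-1$ solves the free wave equation. Its Cauchy data vanish by compatibility, so it is zero. ∎

## 3. Linear estimates

Fix $k=\kappa-1\ge3$, and write $\tau=1+t$ and $\langle s\rangle=(1+s^2)^{1/2}$. Implicit constants depend only on $k$. We use freely that $[\Gamma,\partial]$, $[\Gamma,\nabla]$ and $[\Gamma,\Box]$ are constant linear combinations of $\partial$, $\nabla$ and $\Box$, respectively.

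In Sections 3 and 4 the functions $f,g,v$ are *regular*, meaning that $\Gamma^\alpha f\in C([0,\infty);L^2)$ for every $\alpha$. This class is closed under products. It is also closed under $D^{-1}\operatorname{curl}$ and under $\Box^{-1}$, the solution operator with zero Cauchy data. Indeed, on the Fourier side $\Omega$ and $r\partial_r$ become $\xi^\perp\cdot\nabla_\xi$ and $-\xi\cdot\nabla_\xi-2$. All such derivatives of $\xi_j/(\xi_2+i\xi_1)$, $\cos t|\xi|$ and $|\xi|^{-1}\sin t|\xi|$ are bounded by powers of $\tau\langle\xi\rangle$.

We iterate in the norm
$$
\|f\|_*=\sup_{t\ge0}\|\partial f\|_k+\sup_{t\ge0}\tau^{3/2}\|\Box f\|_{k-1}+\int_0^\infty\tau^{-1/2}\|\Box f\|_k\,dt .
$$

### Standard inequalities

We use two Sobolev inequalities:
$$
\|hh'\|\lesssim\|h\|_a\|h'\|_b\quad\text{for integers } a,b\ge0 \text{ with } a+b\ge2,\tag{5}
$$
$$
\langle r\rangle^{1/2}|h|\lesssim\sum_{|\alpha|\le2}\|\Gamma^\alpha h\|.\tag{6}
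$$
The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give (5), and also (6) for $r\le1$. For $r\ge1$, the embedding $H^1(\mathbb S^1)\subset L^\infty$ and a radial integration give
$$
r|h|^2\lesssim\sum_{a\le1}r\int_{\mathbb S^1}|\Omega^ah|^2\,d\theta\le2\sum_{a\le1}\|\Omega^ah\|\,\|\partial_r\Omega^ah\|.
$$

We also use the energy inequality and a bound for its initial term:
$$
\|\partial v(t)\|_k\lesssim\|\partial v(0)\|_k+\int_0^t\|\Box v\|_k\,ds,\tag{7}
$$
$$
\|\partial v(0)\|_k\lesssim\delta\big(v(0),\partial_tv(0)\big)+\|\Box v(0)\|_{k-1}.\tag{8}
$$
To see (8), commute each $\partial_t$ in $\Gamma^\alpha\partial v$ to the right. The other fields restrict to the fields $\Lambda$ on $\{t=0\}$. Then substitute $\partial_t^2v=\Delta v+\Box v$ until each term either has at most one time derivative, or consists of at most $k-1$ fields applied to $\Box v$.

Finally, let $\omega=x/r$ and $x^\perp=(-x_2,x_1)$. The Lorentz boosts and the good derivatives are
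$$
L=t\nabla+x\,\partial_t,\qquad G=\nabla+\omega\,\partial_t .
$$
The identities
$$
(t^2-r^2)\partial_t=tS-x\cdot L,\qquad (t^2-r^2)\nabla=tL-xS-x^\perp\Omega,\qquad tG=L+(t-r)\omega\,\partial_t
$$
give
$$
\langle t-r\rangle|\partial h|+\tau|Gh|\lesssim\sum_\Gamma|\Gamma h|+|Lh|.\tag{9}
$$

### What the norm controls

Boosts are not symmetries of (4), and we never commute them with the equation. Nevertheless, the norm controls one boost.

**Lemma 2.** *If $\|f\|_*\le1$, then:*

(a) $\|\nabla L\Gamma^\alpha f\|_m+\|L\nabla\Gamma^\alpha f\|_m\lesssim1$ *for* $|\alpha|+m\le k-1$;

(b) $|\partial\Gamma^\alpha f|\lesssim\tau^{-1/2}$ *for* $|\alpha|\le k-2$;

(c) $\langle t-r\rangle|\partial\nabla f|+\tau|G\nabla f|\lesssim\langle r\rangle^{-1/2}$;

(d) $\displaystyle\int_0^\infty\tau^{-1/2}\big\|\langle t-r\rangle^{-1}G\Gamma^\alpha f\big\|^2dt\lesssim1$ *for* $|\alpha|\le k$.

*Proof.* (a) For regular $h$ we have $\nabla Lh\in L^2$, because $r|\nabla\partial_th|\le|r\partial_r\partial_th|+|\Omega\partial_th|$. Moreover,
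$$
\operatorname{div}Lh=(S+2)\partial_th-t\Box h,\qquad \operatorname{curl}Lh=-\Omega\partial_th .
$$
By Plancherel's theorem, $\|\nabla Lh\|^2=\|\operatorname{div}Lh\|^2+\|\operatorname{curl}Lh\|^2$. Hence
$$
\|\nabla Lh\|\lesssim\|\partial h\|_1+t\|\Box h\|.
$$
Apply this to $h=\Gamma^\beta f$ with $|\beta|\le k-1$. Since $[\Gamma,L]$ is a constant combination of $L$ and $\partial$, (a) follows.

(b) If $t\le1$ or $|x|\ge t/4$, use (6). Otherwise, the disc $K$ with centre $x$ and radius $\sqrt t/4$ lies in $\{r\le t/2\}$. Put $h=\partial\Gamma^\alpha f$. Applying (9) to $\nabla^2\Gamma^\alpha f$ and using (a), we get $\|\nabla^2h\|_{L^2(K)}\lesssim t^{-1}$. The embedding $H^2\subset L^\infty$, rescaled to $K$, gives
$$
|h(t,x)|\lesssim t^{-1/2}\|h\|_{L^2(K)}+t^{1/2}\|\nabla^2h\|_{L^2(K)}\lesssim t^{-1/2}.
$$

(c) Apply (9) to $\nabla f$, and then use (6) and (a) with $m=2\le k-1$.

(d) Put $U=\Gamma^\alpha f$ and
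$$
a=\tau^{-1/2}\big(\pi-\arctan(t-r)\big),\qquad b=\tau^{-1/2}\langle t-r\rangle^{-2}.
$$
Then $0<a\lesssim\tau^{-1/2}$, $\partial_ta\le-b$ and $\nabla a=b\,\omega$. Since $|GU|^2=|\partial U|^2+2\operatorname{Re}(\partial_t\bar U\,\partial_rU)$, integration by parts gives
$$
\frac d{dt}\int a|\partial U|^2dx+\int b|GU|^2dx\le2\int a|\partial_tU||\Box U|\,dx\lesssim\tau^{-1/2}\|\Box f\|_k .
$$
Integrating in time proves (d). ∎

## 4. The bilinear estimate

**Proposition 3.** *For regular $f,g$ of finite norm,*
$$
\|\Box^{-1}F(f,g)\|_*\lesssim\|f\|_*\|g\|_* .
$$

*Proof.* We may assume $\|f\|_*,\|g\|_*\le1$.

**Step 1: Leibniz rules.** The product rule and (3) give
$$
2Q(f,g)=\Box B(f,g)-B(\Box f,g)+B(\Box g,f).\tag{10}
$$
The fields $\partial$ and $\Omega$ are derivations of the bracket, while $S\{f,g\}=\{Sf,g\}+\{f,Sg\}-2\{f,g\}$. Also $D\Omega=(\Omega+i)D$ and $DS=(S+1)D$. Since $D$ is injective, it follows that
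$$
\Gamma B(f,g)=B(\Gamma f,g)+B(f,\Gamma g)+c_\Gamma B(f,g),
$$
with $c_\partial=0$, $c_\Omega=i$ and $c_S=-1$. By (10), $Q$ obeys the same rule with other constants. Therefore
$$
\|P(f,g)\|_m\lesssim\sum_{|\alpha|+|\beta|\le m}\|P(\Gamma^\alpha f,\Gamma^\beta g)\|\qquad\text{for }P\in\{B,Q\},\ m\le k.\tag{11}
$$

**Step 2: the term $B(\Box f,g)$.** By (11) and (2), we must bound $\|\Gamma^\alpha\Box f\;\nabla\Gamma^\beta g\|$ for $|\alpha|+|\beta|\le k$.

If $|\alpha|\le k-1$, use (5) with $(a,b)=(k-1-|\alpha|,\,k-|\beta|)$. This gives the bound $\|\Box f\|_{k-1}\|\partial g\|_k\le\tau^{-3/2}$. If $|\alpha|=k$, then $|\beta|=0$, and Lemma 2(b) gives the bound $\tau^{-1/2}\|\Box f\|_k$. Thus
$$
\|B(\Box f,g)\|_{k-1}\lesssim\tau^{-3/2},\qquad \int_0^\infty\|B(\Box f,g)\|_k\,dt\lesssim1.\tag{12}
$$

**Step 3: the term $Q(f,g)$.** We claim that
$$
\|Q(f,g)\|_{k-1}\lesssim\tau^{-3/2},\qquad \int_0^\infty\tau^{-1/2}\|Q(f,g)\|_k\,dt\lesssim1.\tag{13}
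$$
For regular $\phi,\psi$ we have
$$
\begin{aligned}
\{(S-1)\phi,\partial_t\psi\}&=t\{\partial_t\phi,\partial_t\psi\}+x_j\{\partial_j\phi,\partial_t\psi\},\\
\{\partial_j\phi,L_j\psi\}&=t\{\partial_j\phi,\partial_j\psi\}+x_j\{\partial_j\phi,\partial_t\psi\}.
\end{aligned}
$$
The first line uses $\nabla(S-1)=S\nabla$, and the second uses $\{\partial_j\phi,x_j\}=0$. Subtracting and inverting $D$ gives the key identity
$$
t\,Q(\phi,\psi)=-B\big(\partial_t\psi,(S-1)\phi\big)-B(\partial_j\phi,L_j\psi).\tag{14}
$$
Together with the two bounds in (2), it yields
$$
\tau\|Q(\phi,\psi)\|\lesssim\sum_{|\sigma|\le1}\big\||\partial\Gamma^\sigma\phi|\,|\partial\psi|\big\|+\big\||\nabla\phi|\,|\nabla L\psi|\big\|.\tag{15}
$$

By (11), it suffices to treat $\phi=\Gamma^\alpha f$ and $\psi=\Gamma^\beta g$ with $|\alpha|+|\beta|\le k$. By (3), exchanging $f$ and $g$ if necessary, we may assume $|\alpha|\le|\beta|$.

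*Case 1: $|\alpha|+|\beta|\le k-1$.* In the first product in (15), the two factors carry at most $k$ fields $\Gamma$ in total. One of them therefore carries at most $\lfloor k/2\rfloor\le k-2$. That factor is $O(\tau^{-1/2})$ by Lemma 2(b), and the other is bounded in $L^2$. In the second product, $|\nabla\phi|\lesssim\tau^{-1/2}$ and $\|\nabla L\psi\|\lesssim1$, by Lemma 2(b) and (a). Hence $\|Q(\phi,\psi)\|\lesssim\tau^{-3/2}$, which proves the first half of (13).

*Case 2: $|\alpha|+|\beta|=k$ and $|\beta|\le k-1$.* Apply (5) to the first product with $(a,b)=(k-1-|\alpha|,\,k-|\beta|)$. Apply it to the second with $(a,b)=(k-|\alpha|,\,k-1-|\beta|)$, and use Lemma 2(a). In both cases $a+b=k-1\ge2$. Hence $\|Q(\phi,\psi)\|\lesssim\tau^{-1}$, which is integrable against $\tau^{-1/2}$.

*Case 3: $|\beta|=k$ and $\phi=f$.* Here we use (3) and (2) in place of (15). For any $h$,
$$
\partial_\mu\psi\,\partial^\mu h=\partial_t\psi\;\omega\cdot Gh-G\psi\cdot\nabla h .
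$$
Take $h=\partial_jf$ and apply Lemma 2(c). Considering $r\le t/2$ and $r\ge t/2$ separately shows that
$$
\langle r\rangle^{-1/2}\langle t-r\rangle^{-1}\lesssim\tau^{-1}+\tau^{-1/2}\langle t-r\rangle^{-1}.
$$
Consequently,
$$
\|Q(f,\psi)\|\le\|\partial_\mu\psi\,\partial^\mu\nabla f\|\lesssim\tau^{-1}+\tau^{-1/2}\gamma,\qquad \gamma=\|\langle t-r\rangle^{-1}G\psi\|.
$$
Since $2\tau^{-1/2}\gamma\le\tau^{-1}+\gamma^2$, we obtain
$$
\tau^{-1/2}\|Q(f,\psi)\|\lesssim\tau^{-3/2}+\tau^{-1/2}\gamma^2 .
$$
This is integrable by Lemma 2(d), and (13) is proved.

**Step 4: the energy.** Let $v=\Box^{-1}F(f,g)$. Estimates (12) and (13) bound the last two terms of $\|v\|_*$. To bound the first, put $w=v-\frac12B(f,g)$. By (10),
$$
\Box w=\tfrac12B(\Box f,g)+\tfrac12B(\Box g,f).
$$
So $\int_0^\infty\|\Box w\|_k\,dt\lesssim1$ by (12).

Next, $\partial B(f,g)=B(\partial f,g)-B(\partial g,f)$. Thus (11), (2) and (5) give $\|\partial B(f,g)\|_k\lesssim1$ for all $t$. By (8), we also have $\|\partial v(0)\|_k\lesssim\|\Box v(0)\|_{k-1}\lesssim1$, and so $\|\partial w(0)\|_k\lesssim1$. The energy inequality (7) now gives $\|\partial w\|_k\lesssim1$. Hence $\|\partial v\|_k\lesssim1$ for all $t$. ∎

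## 5. Proof of the theorem

**Existence and the uniform bound.** Identify $\mathbb R^2$-valued functions with complex ones. Pairs in $C_c^\infty$ are dense in $H^\kappa_\Lambda$. To see this, multiply by a cutoff $\chi(x/R)$, whose $\Lambda$-derivatives are bounded uniformly for $R\ge1$, and then mollify.

Choose pairs $d_n\in C_c^\infty$, not necessarily compatible, such that
$$
d_n\to(Y_0,v_0)\ \text{in }H^\kappa_\Lambda,\qquad \delta(d_n)\le2\epsilon,\qquad \sum_n\delta(d_{n+1}-d_n)<\infty .
$$
Let $\ell_n$ be the free wave with data $d_n$. Define regular functions by
$$
u_0=0,\qquad u_{n+1}=\ell_n+\Box^{-1}F(u_n,\bar u_n).
$$
By (7) and (8), a regular free wave $\ell$ with data $d$ satisfies $\|\ell\|_*\le C\delta(d)$. Take $C=C(\kappa)$ large enough to serve in Proposition 3 as well, and let $\epsilon_0\le1/(16C^2)$. By induction,
$$
\|u_n\|_*\le4C\epsilon,\qquad \|u_{n+1}-u_n\|_*\le C\delta(d_n-d_{n-1})+\tfrac12\|u_n-u_{n-1}\|_*\quad(n\ge1).
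$$
Hence $\sum_n\|u_{n+1}-u_n\|_*<\infty$.

For $|\alpha|\le k$, it follows that $\partial\Gamma^\alpha u_n$ converges in $L^2$, uniformly for $t\ge0$. The functions $\Gamma^\alpha u_n(0)$ also converge in $L^2$, since they are combinations of $\Lambda^\beta u_n(0)$ and $\Gamma^\beta\partial_tu_n(0)$ with $|\beta|\le k$. Integrating in time, we see that $\Gamma^\alpha u_n$ converges in $C([0,T];L^2)$ for every $T$.

The limit $u$ has the prescribed data and the stated continuity, and
$$
\sup_{t\ge0}\|\partial u\|_k\le4C\epsilon .
$$
This is the required bound on $\mathcal E_\kappa^{1/2}$. Since $k\ge3$, both $\partial u_n$ and $\partial^2u_n$ converge in $H^2\subset L^2\cap L^\infty$, uniformly in time. So $u$ is classical, and (2) lets us pass to the limit in $\Box u_{n+1}=F(u_n,\bar u_n)$. By Lemma 1, $Y=(\operatorname{Re}u,\operatorname{Im}u)$ solves (1).

**Uniqueness.** Decrease $\epsilon_0$ so that $|\nabla u|\le\frac12$. Let $u'$ be the complex form of any classical solution on $[0,T]$ with the same data, and put $e=u-u'$. By Lemma 1 and (3),
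$$
\Box e=B(\Box e,\bar u)+B(\Box u',\bar e)+Q(e,\bar u)-Q(\bar e,u').
$$
Therefore (2) gives
$$
\|\Box e\|\le\tfrac12\|\Box e\|+C'\big(\|\partial^2u\|_{L^\infty}+\|\partial^2u'\|_{L^\infty}\big)\|\partial e\|
$$
with an absolute constant $C'$. So $\|\Box e\|\le C_T\|\partial e\|$ for almost every $t\in[0,T]$. Since $e$ has zero data, the energy inequality and Gronwall's lemma give $e=0$. ∎
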